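# Canonical parallelisms and Cartan connections for CR manifolds of parabolic or non-uniform type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Elliptic and hyperbolic CR manifolds of dimension six and codimension two are known to carry canonical Cartan connections. We determine what survives when the assumption on the type is dropped. Every Levi non-degenerate CR manifold of this dimension and codimension has a canonical absolute parallelism on a space of the optimal dimension 17, and it is smooth where the type changes. This follows from a theorem valid in every CR dimension $n$ and codimension $k$. The parallelism cannot be replaced by a Cartan connection: we exhibit a parabolic submanifold of $\mathbb C^4$ with an automorphism that preserves no Cartan connection, whatever the model. This answers a question of Schmalz and Spiro. More generally, all connected Levi non-degenerate CR manifolds with given $n$ and $k$ have invariant Cartan connections if and only if $k=1$ or $k=n^2$.

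## 1. Introduction

A *CR manifold of type $(n,k)$* is a smooth manifold $M$ of dimension $2n+k$, with a distribution $\mathcal D$ of rank $2n$ and a complex structure $J$ on $\mathcal D$. Let $\mathcal D^{10}\subset\mathcal D^{\mathbb C}$ be the $i$-eigenbundle of $J$. The structure is *integrable* if $[\mathcal D^{10},\mathcal D^{10}]\subset\mathcal D^{10}$, and *partially integrable* if $[\mathcal D^{10},\mathcal D^{10}]\subset\mathcal D^{\mathbb C}$. We always assume partial integrability. All our counterexamples are integrable.

The Levi form at a point is an $\mathbb R^k$-valued Hermitian form $h$ on $\mathbb C^n$, defined up to the action of $K=\mathrm{GL}_n(\mathbb C)\times \mathrm{GL}_k(\mathbb R)$. It is *non-degenerate* if its components are linearly independent and have no common kernel. This forces $k\le n^2$. The *osculating quadric* at the point is $\{\operatorname{Im}w=h(z,z)\}$, and $M$ is *strongly uniform* if all its osculating quadrics are equivalent. For $n=k=2$ there are three non-degenerate quadrics, called *elliptic*, *parabolic* and *hyperbolic*. A strongly uniform manifold takes the name of its quadric.

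The following theorem is due to Schmalz and Slovák. The main result of Schmalz and Spiro [16] is an explicit construction of a connection with these properties. See also [7] for an earlier parallelism and [4] for the partially integrable case.

**Theorem 1.1** ([14], [16]). *An elliptic or hyperbolic manifold $M$ carries a Cartan connection, modelled on its osculating quadric, whose automorphisms are exactly the lifts of the CR automorphisms of $M$.*

Two kinds of Levi non-degenerate manifolds of type $(2,2)$ are left out. The first are the parabolic ones. Tanaka's theory [18] gives them a parallelism, and the introduction of [16] raises the question whether anything obstructs a canonical Cartan connection. (They are also the subject of [9], which we have not been able to consult and do not use.) The second are the manifolds whose type changes, such as
$$\operatorname{Im}w_1=|z_1|^2+(\operatorname{Re}w_1)|z_2|^2,\qquad \operatorname{Im}w_2=2\operatorname{Re}z_1\bar z_2$$
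near the origin. At the parabolic points of such a manifold, the symmetry algebra of the osculating quadric jumps from dimension 16 to dimension 17.

The constructions known to us do not reach such points. Tanaka [18] assumes strong uniformity, while Lai [13] and Garrity and Mizner [10] put further conditions on the Levi form. Hong and Hwang [11] extend Tanaka's prolongation to non-constant symbols and obtain a parallelism at general points, where the dimension of the prolongation does not jump. Our first theorem allows jumps.

**Theorem 1.2.** *Let $h_o$ be a non-degenerate form of any type $(n,k)$, and let $\mathfrak g$ be the Lie algebra of infinitesimal automorphisms of its quadric. There is an open $K$-invariant set $\mathcal U\ni h_o$ of non-degenerate forms with the following property. To each CR manifold $M$ whose Levi forms lie in $\mathcal U$ one can associate a surjective submersion $\pi:P(M)\to M$ and an absolute parallelism $\omega:TP(M)\to\mathfrak g$, such that:*

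*i) local CR diffeomorphisms $f$ between such manifolds $M,M'$ lift functorially to diffeomorphisms $\hat f$ with $\hat f^*\omega'=\omega$;*

*ii) every diffeomorphism $F$ between open subsets of $P(M)$ and $P(M')$ with $F^*\omega'=\omega$ coincides, near each point, with the lift of a unique germ of CR diffeomorphism.*

In particular, CR diffeomorphisms $M\to M'$ correspond bijectively to fibre-preserving equivalences of the parallelisms. The theorem applies near every point of every Levi non-degenerate manifold. The dimension of $P(M)$ cannot be lowered, because the quadric itself belongs to the class. In dimension six, a single set $\mathcal U$ suffices.

**Theorem 1.3.** *Let $n=k=2$ and let $h_o$ be parabolic. Then Theorem 1.2 holds for all Levi non-degenerate manifolds of type $(2,2)$, with $\dim P(M)=17$. Moreover, a subgroup $H_o\simeq\mathbb C^*\times\mathbb R^*$ of the stability group of the parabolic quadric acts freely and properly on $P(M)$, and $\omega$ is a Cartan connection on the bundle $P(M)\to P(M)/H_o$.*

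This $\omega$ is not a Cartan connection over $M$. The next theorem shows that the loss is unavoidable, and it settles the question of [16]. We call a Cartan connection on $M$ *invariant* if all local CR automorphisms preserve it. No relation between its model and the osculating quadric is required.

**Theorem 1.4.** *There are a closed connected real analytic parabolic submanifold $M\subset\mathbb C^4$ and a biholomorphism $f$ of $\mathbb C^4$, with $f(M)=M$, such that $f$ preserves no Cartan connection on $M$, with any model. There is also a smooth integrable parabolic manifold with a point, no neighbourhood of which has an invariant Cartan connection.*

**Theorem 1.5.** *Let $1\le k\le n^2$. Every connected integrable Levi non-degenerate CR manifold of type $(n,k)$ has an invariant Cartan connection if and only if $k=1$ or $k=n^2$.*

The "if" part of Theorem 1.5 is known ([5], [19] for $k=1$ and [15] for $k=n^2$). Our contribution is the converse. For some other geometries it has been shown that no *linear invariant normalization condition* exists [6]. That excludes one method of construction, whereas Theorems 1.4 and 1.5 exclude the connection itself.

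The space $P(M)$ consists of formal charts in which the CR structure is in normal form. Normalization weight by weight goes back to Poincaré and Moser [5], and to Beloshapka [2] in higher codimension. We normalize the Levi form only up to a slice transversal to the orbit of $h_o$, as in Arnold's treatment of families of matrices [1]. We then impose on every form in the slice the higher order conditions chosen for $h_o$.

The negative results rest on Cartan's development of curves (see [17]), a familiar way of comparing an automorphism with its counterpart in the model (see e.g. [3]). We combine it with a Noetherian argument to bound an order of contact at fixed points. We then construct CR automorphisms for which this order is unbounded.

Section 2 introduces adapted charts. The space $P(M)$ is built in §3, and Theorems 1.2 and 1.3 are proved in §4. The obstruction is established in §5, and Theorems 1.4 and 1.5 are proved in §6.

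## 2. Preliminaries on quadrics and charts

### 2.1. Weights and quadrics

Let $V=\mathbb C^n\times\mathbb R^k$, with coordinates $(z,u)$. Give $z,\bar z$ weight $1$ and $u$ weight $2$, and give the corresponding derivations the opposite weights. Let $\mathfrak a_m$ be the space of real polynomial vector fields of weight $m$, and put $\mathfrak a=\prod_{m\ge-2}\mathfrak a_m$. The group $K$ acts linearly on $V$, so its Lie algebra $\mathfrak k$ lies in $\mathfrak a_0$.

Let $\mathcal H$ be the space of $\mathbb R^k$-valued Hermitian forms $h(z,z')=\sum h_{jl}z_j\bar z'_l$. The group $K$ acts on it by $h\cdot(A,B)=B^{-1}h(A\,\cdot,A\,\cdot)$. In the coordinates $z$ and $u=\operatorname{Re}w$, the quadric of $h$ is $V$ with $\mathcal D^{10}$ spanned by
$$Z^h_j=\partial_{z_j}+i\sum_l h_{jl}\bar z_l\cdot\partial_u .$$

Let $\mathfrak g_m(h)\subset\mathfrak a_m$ be the space of its infinitesimal automorphisms of weight $m$. This is the kernel of the operator $\mathcal L_h$ given by
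$$(\mathcal L_hY)_j=[Y,Z^h_j]-\sum_l dz_l([Y,Z^h_j])\,Z^h_l .\tag{2.1}$$
For $m\ge1$, the operator $\mathcal L_h$ maps $\mathfrak a_m$ into the space $S_m$ of $n$-tuples of complex vector fields of weight $m-1$ annihilated by $dz_1,\dots,dz_n$.

One has $\mathfrak g_{-2}(h)=\mathfrak a_{-2}$, and $\mathfrak g_0(h)$ is the stabilizer of $h$ in $\mathfrak k$. The space $\mathfrak g_{-1}(h)$ consists of the fields
$$T^h_a=\sum_j(a_j\partial_{z_j}+\bar a_j\partial_{\bar z_j})-2\operatorname{Im}h(z,a)\cdot\partial_u,\qquad a\in\mathbb C^n .$$
We use the following theorem of Tanaka and Beloshapka ([18], [2]): *if $h$ is non-degenerate, the algebra of infinitesimal automorphisms of its quadric is finite dimensional and equals $\bigoplus_m\mathfrak g_m(h)$.*

**Lemma 2.1.** *Let $h$ be non-degenerate and $m\ge0$. If $Y\in\mathfrak a_m$ commutes with all $T^h_a$, then $Y=0$. Hence $\mathfrak g_m(h)=0$ implies $\mathfrak g_{m+1}(h)=0$.*

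*Proof.* The fields $T^h_a$ and $[T_a^h,T_b^h]=-4\operatorname{Im}h(a,b)\cdot\partial_u$ span every tangent space. The field $Y$ is invariant under their flows and vanishes at $0$, so it vanishes everywhere. The second claim follows from $[\mathfrak g_{m+1}(h),T^h_a]\subset\mathfrak g_m(h)$. ∎

Let $\mathcal G_+$ be the group of formal maps
$$(z,u)\mapsto(z+\text{weight}\ge2,\ u+\text{weight}\ge3).$$
Each of its elements is uniquely a product $\kappa=\exp Y_1\circ\exp Y_2\circ\cdots$ with $Y_m\in\mathfrak a_m$. We say that $\kappa$ *begins with $Y_m$* if $Y_1=\dots=Y_{m-1}=0$. In that case, for a formal field $X=X_j+X_{j+1}+\cdots$,
$$\kappa^*X=X+[Y_m,X_j]+(\text{terms of weight}>m+j).\tag{2.2}$$

### 2.2. Adapted charts

A *graded frame* at $x\in M$ is a pair $e=(e',e'')$, where $e':\mathbb C^n\to\mathcal D_x$ is a complex isomorphism and $e'':\mathbb R^k\to T_xM/\mathcal D_x$ is a real one. Graded frames form a principal $K$-bundle $E\to M$. The Levi form is the equivariant map $h:E\to\mathcal H$ defined by
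$$[Z_j,\bar Z_l]_x\equiv-2i\,e''(h_{jl})\mod\mathcal D^{\mathbb C}_x ,$$
where the $Z_j$ are sections of $\mathcal D^{10}$ with $Z_j(x)=e'(\partial_{z_j})$.

By a *chart* at $x$ we mean the infinite jet $\varphi$ at $0$ of a local diffeomorphism $(V,0)\to(M,x)$ whose differential maps $\mathbb C^n$ complex linearly onto $\mathcal D_x$. A family of charts is *smooth* if all its finite jets are smooth. A chart induces a graded frame $e(\varphi)$, and $\varphi^*\mathcal D^{10}$ has a unique formal basis $Z=(Z_1,\dots,Z_n)$ with $dz_l(Z_j)=\delta_{jl}$.

**Definition 2.2.** A chart $\varphi$ is *adapted* if, for some $h\in\mathcal H$,
$$Z=Z^h+\sigma_1(\varphi)+\sigma_2(\varphi)+\cdots,\qquad\sigma_m(\varphi)\in S_m .$$

In this case $h=h(e(\varphi))$, and we denote this form by $h(\varphi)$. The group $K$ acts on adapted charts by composition.

**Lemma 2.3.**

*(1) Every graded frame $e$ is induced by an adapted chart $\varphi_e$, which can locally be chosen smoothly in $e$. The adapted charts inducing $e$ are exactly the charts $\varphi_e\circ\kappa$ with $\kappa\in\mathcal G_+$.*

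*(2) If $\varphi$ is adapted and $\kappa\in\mathcal G_+$ begins with $Y_m$, then $\sigma_j(\varphi\circ\kappa)=\sigma_j(\varphi)$ for $j<m$, and*
$$\sigma_m(\varphi\circ\kappa)=\sigma_m(\varphi)+\mathcal L_{h(\varphi)}Y_m .$$

*Proof.* (1) In any chart, the lowest term of $Z_j$ has weight $-1$ and is of the form
$$\partial_{z_j}+\sum_l(s_{jl}z_l+c_{jl}\bar z_l)\cdot\partial_u .$$
Partial integrability gives $s_{jl}=s_{lj}$. The chart is adapted exactly when $s=0$ and $c$ is anti-Hermitian.

Two charts with the same graded frame differ by a map
$$(z,u)\mapsto(z+\text{weight}\ge2,\ u+q(z)+\text{weight}\ge3),$$
where $q=\operatorname{Re}\sum s'_{jl}z_jz_l+\sum c'_{jl}z_j\bar z_l$, with $s'$ symmetric and $c'$ Hermitian. Such a map replaces $(s,c)$ by $(s-s',c-c')$. So exactly one $q$ produces an adapted chart, and it depends smoothly on the initial chart. Both claims follow.

(2) Apply (2.2) to $Z_j$. Restoring the condition $dz_l(Z_j)=\delta_{jl}$ contributes the second term of (2.1) in weight $m-1$, and nothing in lower weights. ∎

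### 2.3. The canonical form

Let $\varphi_t$ be a smooth curve of charts with $\varphi_0=\varphi$ and initial velocity $\xi$. Put
$$\theta(\xi)=(d\varphi)^{-1}\,\partial_t\varphi_t|_{t=0}\in\mathfrak a .$$
The $r$-jet of this formal field is computed from any smooth family of maps representing the $(r+1)$-jets of the $\varphi_t$. Thus $\theta$ is the canonical form of the higher order frame bundles [12]. It is invariant under composition with diffeomorphisms of $M$.

We need three formulas, all obtained by the chain rule. If $\pi$ denotes the projection to $M$, then
$$\theta(\xi)(0)=(d\varphi|_0)^{-1}\pi_*\xi .\tag{2.3}$$
The derivative of the basis $Z$ along the curve is
$$\dot Z_j=[\theta(\xi),Z_j]-\sum_l dz_l([\theta(\xi),Z_j])\,Z_l .\tag{2.4}$$
Finally, if $\xi'$ is the velocity of a curve $\varphi_t\circ\kappa_t$, then
$$\theta(\xi')=\kappa_0^*\,\theta(\xi)+(d\kappa_0)^{-1}\dot\kappa_0 .\tag{2.5}$$

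## 3. The manifold of normal charts

Fix a non-degenerate form $h_o$. Write $\mathfrak g_m=\mathfrak g_m(h_o)$, so that $\mathfrak g=\mathfrak g_{-2}+\dots+\mathfrak g_\mu$ for some $\mu\ge0$. To treat all weights together, put
$$S_0=\mathcal H,\qquad\mathfrak b_0=\mathfrak k,\qquad\mathfrak b_m=\mathfrak a_m\quad(m\ge1).$$
For $Y\in\mathfrak k$, let $\mathcal L_hY\in S_0$ stand for the derivative of $h\cdot\exp tY$ at $t=0$.

We make the following choices, independently of any manifold:

- a weight-preserving projection $\operatorname{pr}:\mathfrak a\to\mathfrak g$, whose kernel in $\mathfrak a_{-1}$ consists of the fields vanishing at $0$;
- for $0\le m\le\mu$, a complement $N_m$ to $\mathcal L_{h_o}\mathfrak b_m$ in $S_m$.

Let $\Sigma$ be the set of non-degenerate forms $h\in h_o+N_0$ satisfying three conditions:

(a) for $0\le m\le\mu$, the map $\mathfrak b_m\to(S_m/N_m)\oplus\mathfrak g_m$ given by $Y\mapsto(\mathcal L_hY,\operatorname{pr}Y)$ is bijective;

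(b) for $1\le m\le\mu$, if $Y\in\mathfrak a_m$ satisfies $\mathcal L_hY\in N_m$ and $\operatorname{pr}[Y,T^h_a]=0$ for all $a$, then $Y=0$;

(c) $\mathfrak g_{\mu+1}(h)=0$.

**Lemma 3.1.** *The set $\Sigma$ is an open neighbourhood of $h_o$ in $h_o+N_0$, and $\mathcal U=\Sigma\cdot K$ is open in $\mathcal H$.*

*Proof.* Each condition asks that finitely many linear maps between finite dimensional spaces, depending continuously on $h$, be injective or bijective. So the conditions are open.

For $h=h_o$, the relation $\mathcal L_hY\in N_m$ means that $Y\in\mathfrak g_m$, and (a) follows. For such $Y$ we have $\operatorname{pr}[Y,T_a^{h_o}]=[Y,T_a^{h_o}]$, so (b) follows from Lemma 2.1. Condition (c) holds by the choice of $\mu$.

Finally, (a) with $m=0$ shows that the map $\Sigma\times K\to\mathcal H$ is a submersion. ∎

By (c) and Lemma 2.1, $\mathcal L_h$ is injective on $\mathfrak a_m$ for all $h\in\Sigma$ and all $m>\mu$. For these $m$, choose complements $N_m=N_m(h)$ to $\mathcal L_h\mathfrak a_m$ that depend smoothly on $h\in\Sigma$, for instance orthogonal ones. Then (a) holds for all $m\ge0$, and (b) holds for all $m\ge1$.

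**Definition 3.2.** An adapted chart $\varphi$ is *normal* if $h(\varphi)\in\Sigma$ and $\sigma_m(\varphi)\in N_m$ for every $m\ge1$. We denote by $P(M)$ the set of normal charts of $M$.

**Proposition 3.3.** *Suppose the Levi forms of $M$ lie in $\mathcal U$. Then $P(M)$ is a manifold of dimension $\dim\mathfrak g$, on which all finite jets of $\varphi$ are smooth functions. The projection $\pi:P(M)\to M$ is a surjective submersion.*

*Proof.* By (a) with $m=0$, the restriction of $h:E\to\mathcal H$ to each fibre is transversal to $\Sigma$. Therefore $P_0=h^{-1}(\Sigma)$ is a submanifold of dimension $\dim M+\dim\mathfrak g_0$, and $P_0\to M$ is a submersion. It is surjective by the hypothesis.

On a small open subset of $P_0$, choose $\varphi_e$ as in Lemma 2.3. An adapted chart inducing $e$ has the form $\varphi=\varphi_e\circ\exp Y_1\circ\exp Y_2\circ\cdots$, and
$$\sigma_m(\varphi)=\sigma_m(\varphi_e\circ\exp Y_1\circ\dots\circ\exp Y_{m-1})+\mathcal L_{h(e)}Y_m .$$
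Suppose that $Y_1,\dots,Y_{m-1}$ and an element $y_m\in\mathfrak g_m$ are given. By (a), exactly one $Y_m$ satisfies $\sigma_m(\varphi)\in N_m$ and $\operatorname{pr}Y_m=y_m$, and it depends smoothly on the data.

So the normal charts are parametrized by $(e,y_1,\dots,y_\mu)$. Every finite jet of $\varphi$ is smooth in these parameters. Conversely, the parameters are smooth functions of the $(\mu+2)$-jet of $\varphi$. Hence the parametrizations are smoothly compatible, and the claims follow. ∎

## 4. A canonical parallelism on $P(M)$

### 4.1. The general case

We define
$$\omega=\operatorname{pr}\circ\,\theta:\ TP(M)\to\mathfrak g .$$
By the choice of $\operatorname{pr}$, the fields $\omega(\xi)$ and $\theta(\xi)$ have the same value at $0$. So (2.3) gives
$$\omega(\xi)(0)=(d\varphi|_0)^{-1}\pi_*\xi\qquad\text{for }\xi\in T_\varphi P(M).\tag{4.1}$$

**Lemma 4.1.** *The form $\omega$ is an absolute parallelism.*

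*Proof.* Since the dimensions agree, it suffices to prove injectivity. Let $\omega(\xi)=0$. By (4.1), $\xi$ is tangent to a fibre. It is therefore the velocity of a curve $\varphi\circ\kappa_t$ with $\kappa_t\in K\mathcal G_+$ and $\kappa_0=\mathrm{id}$, and $\theta(\xi)=\dot\kappa_0$ lies in $\prod_{m\ge0}\mathfrak b_m$.

Suppose $\xi\neq0$, and let $Y\in\mathfrak b_m$ be the lowest non-zero term of $\theta(\xi)$. If $m=0$, then $\mathcal L_hY=\dot h\in N_0$. If $m\ge1$, then (2.4) gives $\dot h=0$ and $\mathcal L_hY=\dot\sigma_m\in N_m$. In both cases $\operatorname{pr}Y=0$, which contradicts (a). ∎

**Lemma 4.2.** *Let $F$ be a smooth map from an open subset of $P(M)$ to $P(M)$, with $\pi\circ F=\pi$ and $F^*\omega=\omega$. Then $F$ is the identity.*

*Proof.* By (4.1), the charts $\varphi$ and $F(\varphi)$ have the same differential at $0$. So they have the same Levi form $h$, and by Lemma 2.3
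$$F(\varphi)=\varphi\circ\exp Y_1(\varphi)\circ\exp Y_2(\varphi)\circ\cdots$$
with smooth functions $Y_m$. Assume inductively that $Y_1,\dots,Y_{m-1}$ vanish identically. Since both charts are normal, Lemma 2.3(2) gives $\mathcal L_hY_m\in N_m$.

Given $a\in\mathbb C^n$, choose $\xi\in T_\varphi P(M)$ with $\theta(\xi)(0)=(a,0)$. This is possible because $\pi$ is a submersion. Then $\theta(\xi)$ has no term of weight $-2$. Neither has $\dot Z_j$, so (2.4) shows that the term of weight $-1$ of $\theta(\xi)$ lies in $\mathfrak g_{-1}(h)$. That term is therefore $T^h_a$.

We compute $\theta(F_*\xi)$ by (2.5). The last term in that formula has weight at least $m$, so (2.2) gives
$$\theta(F_*\xi)-\theta(\xi)=[Y_m,T^h_a]+(\text{terms of weight}\ge m).$$
Since $F^*\omega=\omega$, we obtain $\operatorname{pr}[Y_m,T^h_a]=0$ for all $a$. By (b), $Y_m=0$. ∎

*Proof of Theorem 1.2.* A local CR diffeomorphism $f$ lifts by $\hat f(\varphi)=f\circ\varphi$. This map preserves $h$, all the $\sigma_m$ and $\theta$, which proves (i).

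Now let $F^*\omega'=\omega$. By (4.1), $F$ preserves the vertical distributions, so near any point it covers a local diffeomorphism $f$. The same formula gives
$$d(F(\varphi))|_0=df\circ d\varphi|_0 .$$
Hence $df$ maps $\mathcal D$ complex linearly onto $\mathcal D'$, and $f$ is CR. Lemma 4.2, applied to $\hat f^{-1}\circ F$, gives $F=\hat f$ near the point. The germ of $f$ is unique because $\pi$ is a submersion. ∎

### 4.2. Dimension six and codimension two

*Proof of Theorem 1.3.* Consider the non-degenerate forms
$$h_\delta=\big(|z_1|^2+\delta|z_2|^2,\ 2\operatorname{Re}z_1\bar z_2\big),\qquad\delta\in\mathbb R .$$
The form $h_\delta$ is elliptic for $\delta<0$, parabolic for $\delta=0$ and hyperbolic for $\delta>0$. So this line meets all three non-degenerate $K$-orbits (see [14, §1]).

Take $h_o=h_0$. The spaces $\mathfrak g_{-2},\dots,\mathfrak g_2$ have dimensions $2,4,5,4,2$, and $\dim\mathfrak g=17$ (see [8]). The space $\mathcal L_{h_0}\mathfrak k$ has dimension $12-5=7$, and none of its elements contains $|z_2|^2$ in the first component. Since $\dim\mathcal H=8$, we may take $N_0=\mathbb R\,(|z_2|^2,0)$. Then $h_0+N_0$ is the line $\{h_\delta\}$.

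Let $H_o\subset K$ be the group of the maps
$$\ell_{c,t}(z,u)=(cz_1,\ ctz_2,\ |c|^2u_1,\ |c|^2t\,u_2),\qquad c\in\mathbb C^*,\ t\in\mathbb R^* .$$
One has $h_\delta\cdot\ell_{c,t}=h_{t^2\delta}$. The group $H_o$ acts on $\mathfrak a_m$ by pull-back. It acts linearly on $S_m$ by the rule that sends $\sigma_m(\varphi)$ to $\sigma_m(\varphi\circ\ell)$. The maps $(h,Y)\mapsto\mathcal L_hY$ and $(h,a)\mapsto T^h_a$ are equivariant.

Give $\mathfrak a_m$ and $S_m$ the real part of the Hermitian product for which the monomial fields are orthonormal. For every $m\ge1$, let $N_m$ be the orthogonal complement of $\mathcal L_{h_0}\mathfrak a_m$. In weights $m\ge0$, let $\operatorname{pr}$ be the orthogonal projection. The monomials are eigenvectors of $H_o$, and the adjoint of $\ell_{c,t}$ is $\ell_{\bar c,t}$. Hence all these choices are $H_o$-invariant.

Fix a weight $m$ and one of the conditions (a), (b), (c). The set of $\delta$ for which $h_\delta$ satisfies it is open, contains $0$, and is invariant under $\delta\mapsto t^2\delta$. It is therefore all of $\mathbb R$. So $\Sigma$ is the whole line, and $\mathcal U$ is the set of all non-degenerate forms. The same argument shows that the constant complements $N_m$ are admissible for $m>2$.

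It follows that $H_o$ acts on $P(M)$ by $R_\ell(\varphi)=\varphi\circ\ell$. This action covers the free and proper action on $E$, so it is free and proper. By (2.5) and the equivariance of $\operatorname{pr}$, we have $R_\ell^*\omega=\operatorname{Ad}_{\ell^{-1}}\circ\,\omega$, and $\omega$ reproduces the generators of the action. ∎

## 5. An obstruction to invariant Cartan connections

From now on, $\mathfrak g$ is an arbitrary finite dimensional Lie algebra. A *model* $(\mathfrak g,H)$ consists of $\mathfrak g$, a Lie group $H$ with Lie algebra $\mathfrak h\subset\mathfrak g$, and a representation $\operatorname{Ad}:H\to\operatorname{Aut}(\mathfrak g)$. This representation must extend the adjoint representation of $H$ and have derivative $\operatorname{ad}$.

A *Cartan connection* with this model is a principal $H$-bundle $P\to M$ with an $H$-equivariant parallelism $\psi:TP\to\mathfrak g$ that reproduces the generators of the action. A local diffeomorphism of $M$ *preserves* the connection if it is covered by a local isomorphism of principal bundles that preserves $\psi$.

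### 5.1. Comparison with the model

Let $G$ be the simply connected group with Lie algebra $\mathfrak g$, and let $\mathfrak m$ be a complement to $\mathfrak h$. Define a germ $\rho:(G,1)\to(\mathfrak m,0)$ by $\rho(\exp\xi\exp\eta)=\xi$ for small $\xi\in\mathfrak m$ and $\eta\in\mathfrak h$. For $A\in\operatorname{End}(\mathfrak g)$, put
$$\Phi_A:(\mathfrak m,0)\to(\mathfrak m,0),\qquad\Phi_A(\xi)=\rho(\exp A\xi).$$
Every Taylor coefficient of $\Phi_A$ is a polynomial in $A$.

Let $\Gamma$ be the real algebraic group of automorphisms of $\mathfrak g$ preserving $\mathfrak h$. If $A\in\Gamma$ and $\tilde A$ is the corresponding automorphism of $G$, then $\rho\circ\tilde A=\Phi_A\circ\rho$. In particular, $A\mapsto\Phi_A$ is a homomorphism on $\Gamma$.

The next lemma is the classical development construction, in the form we need.

**Lemma 5.1.** *Let $(P,\psi)$ be a Cartan connection on $M$, and let $x\in M$. There are an isomorphism $\Lambda:T_xM\to\mathfrak m$ and a map $\operatorname{dev}$, from germs of curves at $x$ to germs of curves at $0\in\mathfrak m$, with the following properties.*

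*(1) In local coordinates, $(\operatorname{dev}\gamma)^{(j)}(0)-\Lambda\gamma^{(j)}(0)$ depends only on the $(j-1)$-jet of $\gamma$, and it vanishes for $j=1$. Thus $\operatorname{dev}$ induces a bijection on $j$-jets for every $j$.*

*(2) If $f$ fixes $x$ and preserves $(P,\psi)$, there is $A\in\Gamma$ such that $\operatorname{dev}(f\circ\gamma)=\Phi_A\circ\operatorname{dev}\gamma$ for all $\gamma$.*

*Proof.* Fix $p\in P_x$, and lift $\gamma$ to a curve $\tilde\gamma$ starting at $p$. Let $c$ be the curve in $G$ with $c(0)=1$ and $c^{-1}\dot c=\psi(\dot{\tilde\gamma})$. Put $\operatorname{dev}\gamma=\rho\circ c$. Any other lift is $\tilde\gamma\cdot\exp\eta$, with $\eta(t)\in\mathfrak h$ and $\eta(0)=0$, and it replaces $c$ by $c\exp\eta$. So $\operatorname{dev}$ is well defined.

(1) Take $\tilde\gamma=s\circ\gamma$, where $s$ is a local section through $p$. The equation for $c$ then has the form $\dot c=\Psi(c,\gamma)\dot\gamma$. Repeated differentiation gives the claim, with $\Lambda=d\rho\circ\psi\circ ds_x$. This map is invertible because $\psi$ maps the vertical space onto $\mathfrak h=\ker d\rho$.

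(2) Let $\hat f$ be a lift of $f$. Write $\hat f(p)=pb$ and put $A=\operatorname{Ad}_b$. The curve $\hat f(\tilde\gamma)b^{-1}$ lifts $f\circ\gamma$ and starts at $p$. On its velocity, $\psi$ takes the value $A\psi(\dot{\tilde\gamma})$. The associated curve in $G$ is therefore $\tilde A\circ c$. ∎

Comparing jets of orders one and two gives, in the situation of (2),
$$d\Phi_A|_0=\Lambda\,df_x\,\Lambda^{-1}.\tag{5.1}$$
If moreover $f=\mathrm{id}+q+O(3)$, with $q$ quadratic, then
$$\Phi_A=\mathrm{id}+\Lambda q\Lambda^{-1}+O(3).\tag{5.2}$$

### 5.2. The order of a fixed point is bounded

**Definition 5.2.** Let $f$ be a smooth map germ fixing $x$. Its *order* $\nu(f,x)$ is the least $j$ such that some vector fixed by $df_x$ is not the velocity of any $j$-jet of a curve fixed by $f$. If there is no such $j$, we put $\nu(f,x)=\infty$.

**Proposition 5.3.** *For every model $(\mathfrak g,H)$ there is an integer $N$ with the following property. If $f$ fixes $x$ and preserves, near $x$, a Cartan connection with this model, then $\nu(f,x)\le N$ or $\nu(f,x)=\infty$.*

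*Proof.* By Lemma 5.1, $\nu(f,x)=\nu(\Phi_A,0)$ for some $A$. We bound the finite values of $\nu(\Phi_A,0)$ over all $A\in\operatorname{End}(\mathfrak g)$.

Put $F=\Phi_A-\mathrm{id}$. Fix $r\geq0$ and an $r\times r$ minor $\Delta(A)$ of $dF|_0$, with $\Delta=1$ if $r=0$. There are finitely many such choices. So it suffices to treat those $A$ for which $dF|_0$ has rank $r$ and $\Delta(A)\ne0$.

Split the variables and the components as $\xi=(\xi_1,\xi_2)$ and $F=(F_1,F_2)$, so that $\Delta=\det\partial F_1/\partial\xi_1(0)$. Solve $F_1=0$ in the form $\xi_1=s(\xi_2)$, and put
$$R_A(\xi_2)=F_2(s(\xi_2),\xi_2).$$
The rank condition gives $dR_A|_0=0$. The $j$-jet of a curve $(\gamma_1,\gamma_2)$ is fixed by $\Phi_A$ exactly when
$$\gamma_1=s(\gamma_2)+O(t^{j+1})\qquad\text{and}\qquad R_A(\gamma_2)=O(t^{j+1}).$$
In particular, the fixed vectors are the vectors $(ds(v),v)$.

Let $d\le\infty$ be the order of vanishing of $R_A$ at $0$. For $j<d$, the curve $(s(tv),tv)$ has a fixed $j$-jet. For $j=d<\infty$, a fixed jet with velocity $(ds(v),v)$ exists only if the leading term of $R_A$ vanishes at $v$, and this fails for some $v$. Hence $\nu(\Phi_A,0)=d$.

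The Taylor coefficients of $R_A$ belong to the Noetherian ring $\mathbb R[A][\Delta^{-1}]$. The ideal they generate is therefore generated by the coefficients of degree at most $N$, for some $N$. So $d>N$ implies $d=\infty$. ∎

## 6. CR manifolds without invariant Cartan connections

### 6.1. Parabolic manifolds

Let $g:\mathbb R\to\mathbb R$ be smooth, and put $\beta=1-ig'(u_1)$. Let $M_g$ be $\mathbb C^2\times\mathbb R^2$, with $\mathcal D^{01}=\overline{\mathcal D^{10}}$ spanned by
$$\bar Z_1=\partial_{\bar z_1}-iz_1\partial_{u_1}+\beta z_2\,\partial_{u_2},\qquad\bar Z_2=\partial_{\bar z_2}.$$
Consider the diffeomorphism
$$f(z_1,z_2,u_1,u_2)=\big(z_1,\ z_2+z_1,\ u_1,\ u_2+|z_1|^2+g(u_1)\big).\tag{6.1}$$

**Lemma 6.1.**

*(1) $M_g$ is an integrable parabolic manifold, and $f$ is a CR automorphism of it.*

*(2) If $g$ has a zero of finite order $m\ge2$ at $a$, then $f$ has order $m$ at $(0,0,a,0)$.*

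*(3) If $g$ extends to an entire function, then $M_g$ embeds as a closed real analytic submanifold of $\mathbb C^4$. Under this embedding $f$ is the restriction of*
$$(z,w)\mapsto(z_1,\ z_2+z_1,\ w_1,\ w_2+g(w_1)).$$

*Proof.* (1) The fields $\bar Z_1$ and $\bar Z_2$ commute, so the structure is integrable. Moreover,
$$[Z_1,\bar Z_1]\equiv-2i\,\partial_{u_1}\bmod\partial_{u_2},\qquad[Z_2,\bar Z_1]=\beta\,\partial_{u_2},\qquad[Z_2,\bar Z_2]=0 .$$
So the Levi form at any point is $\big(|a_1|^2,\ c|a_1|^2+\operatorname{Re}(i\beta a_2\bar a_1)\big)$ for some real $c$. Since $\beta\ne0$, we may take $(i\beta a_2+ca_1)/2$ as the second coordinate. This turns the form into $h_0$.

Finally, $\bar Z_1(|z_1|^2+g(u_1))=\beta z_1$. It follows that $f_*\bar Z_1=\bar Z_1+\bar Z_2$ and $f_*\bar Z_2=\bar Z_2$.

(2) By (6.1), the $j$-jet of a curve through $(0,0,a,0)$ is fixed exactly when $z_1(t)$ and $g(u_1(t))$ are both $O(t^{j+1})$. The fixed vectors are those annihilated by $dz_1$. For $j<m$, the straight line in any such direction has a fixed $j$-jet. No curve with velocity $\partial_{u_1}$ has a fixed $m$-jet.

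(3) Put $w_1=u_1+i|z_1|^2$ and $w_2=u_2+z_2b$, where
$$b=\bar z_1\Big(i\int_0^1g'(u_1+i\tau|z_1|^2)\,d\tau-1\Big).$$
The functions $z_1,z_2,w_1$ are CR, and
$$z_1b=g(w_1)-g(u_1)-|z_1|^2.\tag{6.2}$$
Applying $\bar Z_1$ to (6.2) gives $\bar Z_1b=-\beta$, so $w_2$ is CR too. The map $(z,w)$ is a diffeomorphism onto the graph
$$\operatorname{Im}w_1=|z_1|^2,\qquad\operatorname{Im}w_2=\operatorname{Im}(z_2b).$$
By (6.1) and (6.2), $w_2\circ f=w_2+g(w_1)$. ∎

*Proof of Theorem 1.4.* Take the entire function
$$g(w)=\prod_{m\ge2}(1-2^{-m}w)^m .\tag{6.3}$$
By Lemma 6.1, $f$ has a fixed point of each finite order $m\ge2$. By Proposition 5.3, it preserves no Cartan connection on $M_g$.

For the second statement, take a smooth $g$ with a zero of order exactly $m$ at $1/m$, for every $m\ge2$. Such a function is obtained by summing the functions $(u-1/m)^m$, multiplied by cut-offs with disjoint supports and by sufficiently small positive constants. Every neighbourhood of the origin in $M_g$ then contains fixed points of $f$ of arbitrarily large finite order. ∎

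**Remark 6.2.** A single given model, such as the parabolic quadric, is already excluded near the origin by the real algebraic manifold $M_g$ with $g(u)=u^m$ and $m$ large.

### 6.2. Higher dimensions

**Proposition 6.3.** *Let $2\le k\le n^2-1$ and $(n,k)\ne(2,3)$. There is a connected real analytic Levi non-degenerate submanifold of $\mathbb C^{n+k}$, of type $(n,k)$, with an automorphism that preserves no Cartan connection.*

*Proof.* Let $\tau$ be the linear map of $\mathbb C^n$ that replaces $z_2$ by $z_2+z_1$. The form
$$r=\operatorname{Im}z_2\bar z_1+\sum_{j\ge3}|z_j|^2$$
is $\tau$-invariant. Call $|z_j|^2$, $\operatorname{Re}z_j\bar z_l$ and $\operatorname{Im}z_j\bar z_l$, for $j>l$, the *basic* forms. We choose basic forms $p,q,h^3,\dots,h^k$ as follows.

- If $k\le n^2-2$, let $p=|z_1|^2$ and $q=\operatorname{Re}z_2\bar z_1$. List the basic forms other than $p$ that do not involve $z_2$, followed by $\operatorname{Re}z_j\bar z_2$ and $\operatorname{Im}z_j\bar z_2$ for $j\ge3$. This list has $n^2-4$ entries. Let $h^3,\dots,h^k$ be the first $k-2$ of them.
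- If $k=n^2-1$, so that $n\ge3$, let $p=\operatorname{Re}z_3\bar z_1$ and $q=\operatorname{Re}z_3\bar z_2$. Let $h^3,\dots,h^k$ be all the basic forms except $p$, $q$ and $\operatorname{Im}z_2\bar z_1$.

Write $h'=(h^3,\dots,h^k)$ and $w'=(w_3,\dots,w_k)$. In both cases the forms $p,q,r,h^3,\dots,h^k$ are linearly independent, and
$$p\circ\tau=p,\qquad q\circ\tau=q+p,\qquad h'\circ\tau=Bh'$$
for an invertible real matrix $B$.

Take $g$ as in (6.3). The function $s(w)=\operatorname{Im}g(w)/\operatorname{Im}w$ extends real analytically to $\mathbb C$, and it equals $g'$ on $\mathbb R$. The graph
$$\operatorname{Im}w_1=p(z),\qquad\operatorname{Im}w_2=r(z)+s(w_1)q(z),\qquad\operatorname{Im}w'=h'(z)$$
is invariant under the biholomorphism $f(z,w)=(\tau z,\ w_1,\ w_2+g(w_1),\ Bw')$.

Along $\{z=0\}$, the Levi form of the graph is $(p,\ r+g'(u_1)q,\ h')$. Its components are linearly independent. They have no common kernel: in the first case $r+g'(u_1)q$ is non-degenerate, and in the second case all the $|z_j|^2$ occur in $h'$. Let $M$ be the component of the Levi non-degenerate locus that contains $\{z=0\}$. Then $f(M)=M$.

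In the coordinates $(z,u)$, the non-zero components of $f-\mathrm{id}$ are among
$$z_1,\qquad\operatorname{Re}g(u_1+ip(z)),\qquad(B-1)u' .$$
The form $p$ lies in the ideal generated by $z_1$ and $\bar z_1$. So the $j$-jet of a curve is fixed exactly when $z_1$, $g(u_1)$ and $(B-1)u'$ are $O(t^{j+1})$ along it. As in Lemma 6.1(2), $f$ has order $m$ at the point $z=0$, $u=(2^m,0,\dots,0)$. Proposition 5.3 completes the proof. ∎

### 6.3. The type $(2,3)$

In the remaining case we use a different argument: no model can accommodate the stability groups of three different quadrics.

**Proposition 6.4.** *There is a connected smooth Levi non-degenerate submanifold of $\mathbb C^5$, of type $(2,3)$, with no invariant Cartan connection.*

*Proof.* Let $\chi:\mathbb R\to\mathbb R$ be smooth and equal to $-1$, $0$ and $1$ on three open intervals. Consider the graph
$$\operatorname{Im}w_1=|z_1|^2+\chi(u_1)|z_2|^2,\quad\operatorname{Im}w_2=\operatorname{Re}z_2\bar z_1,\quad\operatorname{Im}w_3=\operatorname{Im}z_2\bar z_1 .$$
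Let $M$ be the component of its Levi non-degenerate locus that contains $\{z=0\}$. Then $M$ contains translates of neighbourhoods of $0$ in the three quadrics $Q_{-1},Q_0,Q_1$ given by the constant values of $\chi$.

*Step 1: symmetries of the quadrics.* All three admit the dilations $(z,u)\mapsto(tz,t^2u)$. The groups $\mathrm{SU}(2)$ and $\mathrm{SU}(1,1)$ act linearly on $Q_{-1}$ and $Q_1$ respectively, by the standard representation on $z$ and the adjoint representation on $u$.

On $Q_0$ use the coordinates $(z_1,z_2,u_1,\zeta)$, where $\zeta=u_2+iu_3$. This quadric is invariant under the torus of maps
$$(z_1,z_2,u_1,\zeta)\mapsto(c_1z_1,\ c_2z_2,\ |c_1|^2u_1,\ c_2\bar c_1\zeta),\qquad c_1,c_2\in\mathbb C^* .$$
Direct substitution shows that it also admits the local flow of the holomorphic field
$$w_1\big(z_1\partial_{z_1}+w_1\partial_{w_1}+w_2\partial_{w_2}+w_3\partial_{w_3}\big)+(w_2+iw_3)z_1\partial_{z_2}.$$
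This flow has the form $\mathrm{id}+tq+O(3)$, where
$$q(z_1,z_2,u_1,\zeta)=(u_1z_1,\ \zeta z_1,\ u_1^2,\ u_1\zeta).$$

*Step 2: a finite dimensional algebra.* Suppose that $M$ has an invariant Cartan connection with model $(\mathfrak g,H)$. The local actions of $G$ and $\Gamma$ on $(\mathfrak m,0)$ generate a finite dimensional transitive Lie algebra of vector fields. The lowest order Taylor terms of its elements span a finite dimensional Lie algebra $\mathfrak s$ of polynomial vector fields, which contains all constant fields. Let $\mathfrak l\subset\mathfrak s$ be the subalgebra of linear fields.

The 1-jets and the 2-jets of the maps $\Phi_A$, $A\in\Gamma$, form Lie subgroups of the jet groups, with finitely many components. So (5.1) and (5.2) pass to generators of one-parameter groups. Identify $\mathfrak m$ with $V=\mathbb C^2\times\mathbb R^3$ by the map $\Lambda$ at the origin of $Q_0$. Then $q\in\mathfrak s$, and $\mathfrak l$ contains the Lie algebra of the torus and all first derivatives of $q$. It also contains conjugates of the linear actions of $\mathfrak{su}(2)$ and $\mathfrak{su}(1,1)$, and the generator of the dilations.

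*Step 3: $\mathfrak l$ is reducible on $V$.* Suppose it is irreducible. Since $\dim V=7$ is odd, it is absolutely irreducible. The complex semisimple algebras with a faithful irreducible representation of dimension 7 are $\mathfrak{sl}_2$, $G_2$, $\mathfrak{so}_7$ and $\mathfrak{sl}_7$. The first three preserve a quadratic form, so in those cases each element of $\mathfrak l$ would have a spectrum symmetric about its mean. The generator of the dilations has spectrum $1,1,1,1,2,2,2$. Hence $\mathfrak l=\mathfrak{gl}(V)$.

The quadratic fields split into two inequivalent irreducible $\mathfrak{gl}(V)$-modules: the multiples of the Euler field by linear functions, and the divergence-free fields. The field $q$ is not in the first module, so $\mathfrak s$ contains the second. In linear coordinates $(x,y)\in\mathbb R\times\mathbb R^6$, it then contains the fields $x\,(Cy)\cdot\partial_y$ for all $C\in\mathfrak{sl}_6(\mathbb R)$. Their brackets have unbounded degree, a contradiction.

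*Step 4: the invariant subspace.* Let $U$ be a proper non-zero $\mathfrak l$-invariant subspace. The action of $\mathfrak{su}(2)$ shows that $\dim U$ is $3$ or $4$, and that $U$ and $V/U$ are irreducible under $\mathfrak{su}(2)$.

By invariance under the torus, $U$ is a sum of some of the four coordinate subspaces. The derivatives of $q$ map the $u_1$-axis onto the $z_1$-plane and onto the $\zeta$-plane. They also map each of these two planes onto the $z_2$-plane. So $U$ is the $(z_1,z_2)$-space or the $(z_2,\zeta)$-space.

Let $y$ denote the coordinates on $U$, and $x$ the remaining ones. In both cases
$$q=q'(x)\cdot\partial_x+(B(x)y)\cdot\partial_y ,$$
where $B$ is linear in $x$ and $B_0=B(\partial_{u_1})$ is a projection of rank two.

Let $\mathfrak l'$ be the image of $\mathfrak l$ in $\mathfrak{gl}(V/U)\oplus\mathfrak{gl}(U)$. It is reductive, because it acts faithfully and completely reducibly. Its image in $\mathfrak{gl}(V/U)$ contains copies of $\mathfrak{so}(3)$ and $\mathfrak{so}(2,1)$. Since $\mathfrak{so}(3)$ is maximal in $\mathfrak{sl}_3(\mathbb R)$, this image contains $\mathfrak{sl}(V/U)$.

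So some simple ideal of $\mathfrak l'$ maps isomorphically onto $\mathfrak{sl}(V/U)$. The module $U$ is isotypic for this ideal and has dimension four, so the ideal acts trivially on it. Consequently $\mathfrak l'$ contains $\mathfrak{sl}(V/U)$, acting on $x$ only, and a copy of $\mathfrak{su}(2)$, acting irreducibly on $y$ only.

*Step 5: the contradiction.* The algebra generated by $\mathfrak l$ and $q$ consists of fields of the form $a(x)\cdot\partial_x+(C(x)y+c(x))\cdot\partial_y$. Deleting $c(x)$ is a homomorphism. Its image is a finite dimensional algebra $\mathfrak t$ containing $\mathfrak l'$ and $q$.

By invariance under $\mathfrak{sl}(V/U)$, the intersection of $\mathfrak t$ with $(V/U)^*\otimes\mathfrak{gl}(U)$ has the form $(V/U)^*\otimes W$. The subspace $W\subset\mathfrak{gl}(U)$ is $\mathfrak{su}(2)$-invariant. Bracketing $q$ with $\mathfrak{su}(2)$ shows that $[\mathfrak{su}(2),B_0]\subset W$.

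A bracket of $d$ elements of $W$, multiplied by $u_1^d$, belongs to $\mathfrak t$. So $W$ generates a nilpotent Lie algebra $\mathfrak n$. The algebra $\mathfrak{su}(2)+\mathfrak n$ acts irreducibly on $U$, hence it is reductive, and its nilpotent ideal $\mathfrak n$ is central. Thus $[\mathfrak{su}(2),[\mathfrak{su}(2),B_0]]=0$.

Since $\mathfrak{su}(2)$ is perfect, it commutes with $B_0$. The image of $B_0$ is then a proper non-zero $\mathfrak{su}(2)$-invariant subspace of $U$, which is impossible. ∎

### 6.4. Conclusion

*Proof of Theorem 1.5.* For $k=1$, the signature of the Levi form is constant on a connected manifold, and the connection of Chern, Moser and Tanaka ([5], [19]) is invariant. For $k=n^2>1$, a Levi non-degenerate structure is a free CR distribution. By [15, Theorem 1], it has a canonical regular normal Cartan connection modelled on a flag manifold of $\mathrm{PSU}(n+1,n)$. For $2\le k\le n^2-1$, Propositions 6.3 and 6.4 give connected integrable examples with no invariant Cartan connection. ∎

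## References

[1] V. I. Arnold, *On matrices depending on parameters*, Russian Math. Surveys 26 (1971), 29–43.

[2] V. K. Beloshapka, *Finite-dimensionality of the group of automorphisms of a real-analytic surface*, Math. USSR-Izv. 32 (1989), 443–448.

[3] A. Čap and K. Melnick, *Essential Killing fields of parabolic geometries*, arXiv:1208.5510.

[4] A. Čap and G. Schmalz, *Partially integrable almost CR manifolds of CR dimension and codimension two*, Adv. Stud. Pure Math. 37 (2002), 45–77.

[5] S. S. Chern and J. K. Moser, *Real hypersurfaces in complex manifolds*, Acta Math. 133 (1974), 219–271.

[6] N. Day, B. Doubrov and I. Zelenko, *Symplectification of rank 2 distributions, normal Cartan connections, and Cartan prolongations*, arXiv:2506.09232.

[7] V. V. Ezhov, A. V. Isaev and G. Schmalz, *Invariants of elliptic and hyperbolic CR-structures of codimension 2*, Internat. J. Math. 10 (1999), 1–52.

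[8] V. V. Ezhov and G. Schmalz, *Holomorphic automorphisms of quadrics*, Math. Z. 216 (1994), 453–470.

[9] V. V. Ezhov, G. Schmalz and A. Spiro, *CR-manifolds of codimension two of parabolic type*, Indiana Univ. Math. J. 57 (2008), 309–342.

[10] T. Garrity and R. Mizner, *The equivalence problem for higher-codimensional CR structures*, Pacific J. Math. 177 (1997), 211–235.

[11] J. Hong and J.-M. Hwang, *Generalized Tanaka prolongation and convergence of formal equivalence between embeddings*, arXiv:2408.15537.

[12] S. Kobayashi, *Canonical forms on frame bundles of higher order contact*, Proc. Sympos. Pure Math. 3 (1961), 186–193.

[13] H. F. Lai, *Real submanifolds of codimension two in complex manifolds*, Trans. Amer. Math. Soc. 264 (1981), 331–352.

[14] G. Schmalz and J. Slovák, *The geometry of hyperbolic and elliptic CR-manifolds of codimension two*, Asian J. Math. 4 (2000); arXiv:math/9903046.

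[15] G. Schmalz and J. Slovák, *Free CR distributions*, arXiv:1206.0964.

[16] G. Schmalz and A. Spiro, *Explicit construction of a Chern-Moser connection for CR manifolds of codimension two*, arXiv:math/0209036.

[17] R. W. Sharpe, *Differential Geometry: Cartan's Generalization of Klein's Erlangen Program*, Springer, 1997.

[18] N. Tanaka, *On differential systems, graded Lie algebras and pseudo-groups*, J. Math. Kyoto Univ. 10 (1970), 1–82.

[19] N. Tanaka, *On non-degenerate real hypersurfaces, graded Lie algebras and Cartan connections*, Japan. J. Math. 2 (1976), 131–190.
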